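\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Converse theorems for vanishing coefficients]{Converse theorems for vanishing coefficients of theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Richmond and Szekeres, many infinite products have been found whose coefficients vanish on an arithmetic progression. Most results on this phenomenon give sufficient conditions. We prove necessary ones, valid for every quotient of Jacobi triple products with prime modulus $p\geq5$. One vanishing class forces a quadratic congruence on the parameters and a reciprocity law for the coefficients, and the vanishing classes always form a single shifted coset of the symmetry group of the product. Combining this with Kneser neighbors, we determine all vanishing classes of all products of three quintuple products, for every $p$. This solves a problem of Daniels, Huber, McLaughlin, and Ye. We also answer a question of Tang on products of Hirschhorn's type.
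\end{abstract}

\maketitle

\section{Introduction}
Write $(x_1,\dots,x_k;q)_\infty:=\prod_{i}\prod_{n\geq0}(1-x_iq^n)$. In 1978, Richmond and Szekeres \cite{RS} discovered that the coefficient of $q^{4n+3}$ in
\[
\frac{(q^3,q^5;q^8)_\infty}{(q,q^7;q^8)_\infty}
\]
is always zero. Andrews and Bressoud \cite{AB} placed this in an infinite family, which was enlarged by Alladi and Gordon \cite{AG} and by McLaughlin \cite{M}. Examples of a new kind appeared when Hirschhorn \cite{H} showed that
\begin{equation}\label{Hir}
(-q,-q^4;q^5)_\infty(q,q^9;q^{10})_\infty^3
\end{equation}
has no terms $q^{5n+2}$ or $q^{5n+4}$. A large literature followed, much of which was unified by Chern and Tang \cite{CT}. These works construct vanishing progressions. Far less is known about which products have none, or about whether a known list of progressions is complete; see \cite{CT5} for one family of modulus $5$.

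Throughout, $p\geq5$ is a prime. For a Laurent series $F(q)=\sum C(n)q^n$, we let
\[
\V(F):=\{\rho\in\F_p:\ C(n)=0\text{ for all }n\equiv\rho\pmod p\}
\]
be the set of its {\bf vanishing classes}. Multiplying $F$ by a non-zero series in $q^p$ does not change $\V(F)$. The triple and quintuple products are
\begin{align}
j(x;q)&:=(x,q/x,q;q)_\infty=\sum_{n\in\Z}(-x)^nq^{\frac{n(n-1)}2},\label{JTP}\\
Q(x;q)&:=j(x;q)(qx^2,q/x^2;q^2)_\infty=\sum_{n\in\Z}q^{\frac{n(3n-1)}2}x^{3n}(1-xq^n).\label{QPI}
\end{align}
Daniels, Huber, McLaughlin, and Ye \cite{DHMY} (see also \cite{DHMY2}) recently proved the following, with explicit formulas for the classes.

\begin{Thm}[Daniels--Huber--McLaughlin--Ye]\label{two}
If $p=m^2+n^2$ and $p\nmid b$, then $Q(q^{bm};q^p)Q(q^{bn};q^p)$ has at least two vanishing classes.
\end{Thm}

For three factors, they record one example modulo $13$ proved by Daniels and McLaughlin. In \cite[Section 6]{DHMY} they report the experimental observations
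\begin{equation}\label{exp}
\begin{aligned}
\{2,4,10\}&\subseteq\V\big(Q(q;q^{13})Q(q^3;q^{13})Q(q^4;q^{13})\big),\\
\{4,5,16\}&\subseteq\V\big(Q(q^2;q^{19})Q(q^3;q^{19})Q(q^5;q^{19})\big),
\end{aligned}
\end{equation}
and leave open what condition on the three exponents is required for vanishing. Earlier, Tang \cite[Section 3]{T} had asked for a criterion for vanishing in two families which generalize \eqref{Hir} to an arbitrary prime modulus. We settle both problems for all $p$.

Both solutions rest on a general theorem. By a {\bf theta quotient} we mean a finite product
\begin{equation}\label{TQ}
F(q)=\prod_i j(\epsilon_iq^{a_i};q^{m_ip})^{e_i},
\end{equation}
where $\epsilon_i=\pm1$, $a_i,e_i\in\Z$, the $m_i$ are positive integers prime to $p$, and no factor is zero. Set
\[
\kappa:=\sum_i\frac{e_i(m_ip-2a_i)^2}{8m_ip}.
\]
Given $t\in\F_p^\times$, represent it by an integer which is $1$ modulo every $2m_i$, and replace each $a_i$ by $ta_i$ in $q^\kappa F(q)$, including in $\kappa$. We call the result $f_t=\sum_n c_t(n)q^n$. It does not depend on the representative. The {\bf symmetry group} of $F$ is
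\[
H:=\{t\in\F_p^\times: f_t=f_1\}.
\]

\begin{Thm}\label{general}
Let $F$ be a theta quotient.
\begin{enumerate}
\item If $\V(F)\neq\emptyset$, then $\sum_ie_ia_i^2/m_i\equiv0\pmod p$.
\item Suppose that this congruence holds. Then $\kappa$ and all exponents of the $f_t$ are $p$-integral. We have $\rho\in\V(F)$ if and only if $\nu:=\rho+\kappa$ is non-zero in $\F_p$ and
\begin{equation}\label{recip}
c_t(n)=-c_u(n)\qquad\text{whenever }t,u\in\F_p^\times\text{ and }n\equiv\nu tu\pmod p.
\end{equation}
\item If $\V(F)\neq\emptyset$, then $\kappa+\V(F)$ is a single coset of the subgroup $H$ of $\F_p^\times$. In particular, $\#\V(F)=\#H$ divides $p-1$.
\end{enumerate}
\end{Thm}

Since $H$ can be read off from the product, one vanishing class determines all the others. Our main application is the following classification.

\begin{Thm}\label{three}
Let $a=(a_1,a_2,a_3)\in\Z^3$ with $p\nmid a_1a_2a_3$, and let
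\[
F(q)=Q(q^{a_1};q^p)\,Q(q^{a_2};q^p)\,Q(q^{a_3};q^p).
\]
Then $\V(F)\neq\emptyset$ if and only if there are $v\in\Z^3$ and $\lambda\in\F_p^\times$ such that
\begin{equation}\label{cond}
a\equiv\lambda v\pmod p\qquad\text{and}\qquad v_1^2+v_2^2+v_3^2=dp\ \text{ with }d\in\{1,2\}.
\end{equation}
The vanishing classes are exactly the residues
\begin{equation}\label{class}
\rho\equiv\frac12\left(a_1+a_2+a_3-\frac{3(a_1^2+a_2^2+a_3^2)}p-3\left(\frac{dp}3\right)d\lambda^2\right)\pmod p
\end{equation}
arising from solutions of \eqref{cond}, where $(\frac{\cdot}{3})$ is the Legendre symbol. There are exactly three of them if $a_1^2+a_2^2+a_3^2\equiv a_1\pm a_2\pm a_3\equiv0\pmod p$ for some choice of signs, and at most one otherwise.
\end{Thm}

The next result answers Tang's question.

\begin{Thm}\label{tang}
Let $(e_1,e_2)=(3,1)$ or $(1,3)$, let $0<r<p$ and $0<s<2p$ with $s\neq p$, and let
\[
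F(q)=(-q^r,-q^{p-r};q^p)_\infty^{e_1}\,(q^s,q^{2p-s};q^{2p})_\infty^{e_2}.
\]
If $p\nmid 2e_1r^2+e_2s^2$, then $\V(F)=\emptyset$. Otherwise $p\equiv1,5,7,11\pmod{24}$, and
\[
\#\V(F)=\begin{cases}
1&\text{if $s$ is even},\\
2&\text{if $s$ is odd and }p\equiv5,7\pmod{24},\\
0&\text{if $s$ is odd and }p\equiv1,11\pmod{24}.
\end{cases}
\]
\end{Thm}

\begin{rmk}
The classes in Theorem~\ref{tang} are given in \eqref{tangclass}. Many vanishing results for products of this shape are already known \cite{CT,H,MZ,T}. The new content is that no other class ever vanishes.
\end{rmk}

\begin{rmk}
The congruence in Theorem~\ref{general}(1) is far from sufficient in Theorem~\ref{three}. It holds on $p+1$ lines of $\F_p^3$, while only $O(p^{1/2+\epsilon})$ integer vectors have square length $p$ or $2p$. See Section~\ref{ex71} for an example.
\end{rmk}

\begin{rmk}
We apply modular transformations to a vanishing component of a dissection. This idea comes from work on Ramanujan-type congruences, notably that of Radu \cite{Radu} and Raum \cite{Raum}, where it shows that a congruence on one progression implies congruences on others. Sign-reversing involutions are a standard way to prove vanishing (see \cite{DHMY}), and the neighbor construction is Kneser's \cite{K}.
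\end{rmk}

In Section~\ref{prelim}, we express theta quotients as values of Jacobi forms at points of order $p$. Section~\ref{laws} derives two reciprocity laws, one from a vanishing class and one from a rational isometry. We prove the theorems in Section~\ref{proofs} by comparing these laws, and we work out examples in Section~\ref{examples}.

\subsection{Questions for further study}
\begin{enumerate}
\item What replaces Theorem~\ref{general} for composite moduli, such as the modulus $4$ of Richmond and Szekeres?
\item Is there an explicit classification for four or more quintuple products? Lemma~\ref{dual} uses the fact that every $3\times3$ orthogonal matrix over $\F_3$ is monomial, which fails in higher rank.
\item Does Theorem~\ref{general} have an analogue for coefficients which vanish modulo a prime $\ell\neq p$?
\end{enumerate}

\section{Preliminaries on theta functions at torsion points}\label{prelim}

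Let $\e(x):=e^{2\pi ix}$ and $q:=\e(\tau)$, and let $\psi(x):=\e(x/p)$ for $x\in\F_p$. We reduce $p$-integral rational numbers modulo $p$ without comment. It is convenient to treat triple and quintuple products together.

\begin{defn}
Let $\mu$ be a positive integer prime to $p$, and let $\omega\colon\Z/2\mu\Z\to\C$ be a function on whose support $x^2$ is constant modulo $4\mu$. For $\alpha\in\F_p$, put
\[
\theta_\omega(\alpha):=\sum_{x\equiv\alpha\ (\mathrm{mod}\ p)}\omega(x)q^{\frac{x^2}{4\mu p}}.
\]
A {\bf family} is a collection of series
\[
f_t=\prod_i\theta_{\omega_i}(t\alpha_i)^{e_i}=\sum_nc_t(n)q^n\qquad(t\in\F_p^\times),
\]
where $e_i\in\Z$, and $\theta_{\omega_i}(\alpha_i)\neq0$ if $e_i<0$. Its {\bf degree} is $k:=\sum_ie_i$. It is {\bf isotropic} if $\sum_ie_i\alpha_i^2/\mu_i=0$ in $\F_p$.
\end{defn}

We will see below that the denominators are non-zero for every $t$. Note that $f_1=q^\kappa F(q)$ for some $\kappa\in\Q$ and some Laurent series $F$.

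Putting $x=2mpn-mp+2a$ in \eqref{JTP} gives
\begin{equation}\label{jtheta}
q^{\frac{(mp-2a)^2}{8mp}}j(\epsilon q^a;q^{mp})=\theta_\omega(2a).
\end{equation}
Here $\mu=2m$, and $\omega(x)=(-\epsilon)^{(x-2a+mp)/2m}$ if the exponent is an integer, with $\omega(x)=0$ otherwise. This $\omega$ depends only on $a$ modulo $2m$. Hence the $f_t$ of the introduction form a family, which is isotropic exactly when $\sum e_ia_i^2/m_i\equiv0\pmod p$. Similarly, let $\mu=6$, and let $\chi(x):=\pm1$ for $x\equiv\pm1\pmod 6$ and $\chi(x):=0$ otherwise. Putting $x=p(6n\mp1)+6a$ in \eqref{QPI} gives
\begin{equation}\label{Qtheta}
q^{\frac{(p-6a)^2}{24p}}Q(q^a;q^p)=-\chi(p)\,\theta_\chi(6a).
\end{equation}

We need only the classical transformation laws of theta functions (see \cite[Section 5]{EZ} and \cite[Chapter 1]{S}). Suppose that $b\in\Z$, that $w$ is any function on $\Z/2\mu\Z$, and that
\[
\phi(z;\tau)=\sum_{n\in\Z}w(n)\,\e\left(\frac{n^2\tau}{4\mu}+nbz\right),\qquad I=\mu b^2.
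\]
Then for $l,l'\in\Z$ and $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma(4\mu)$ we have
\begin{align}
\phi(z+l\tau+l';\tau)&=\e\big(-I(l^2\tau+2lz)\big)\,\phi(z;\tau),\label{ell}\\
\phi\left(\frac z{c\tau+d};\gamma\tau\right)&=J(\gamma,\tau)\,\e\left(\frac{Icz^2}{c\tau+d}\right)\phi(z;\tau),\label{mod}
\end{align}
where $J$ is the automorphy factor of $\sum_{n\in\Z}q^{n^2}$.

Given a family, choose integers $b_i$ with $2\mu_ib_i\equiv\alpha_i\pmod p$, and let $\phi_i$ be the function above with $w(n)=\omega_i(pn)$ and $b=b_i$. Put $\phi:=\prod\phi_i^{e_i}$ and $I:=\sum e_i\mu_ib_i^2$, so that the family is isotropic exactly when $p\mid I$. Let $N$ be a common multiple of the $4\mu_i$ which is prime to $p$. Then $\Gamma(N)$ surjects onto $\SL_2(\Z/p^2\Z)$. For a row vector $P=(x,y)\in\Z^2\setminus p\Z^2$, define
\[
\Phi(P)=\Phi(P;\tau):=\e\left(\frac{Ix(x\tau+y)}{p^2}\right)\phi\left(\frac{x\tau+y}p;\tau\right).
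\]
We write $[P,P']$ for the determinant of the matrix with rows $P$ and $P'$.

\begin{Lemma}\label{Phi}
For $\gamma\in\Gamma(N)$, $L\in\Z^2$, $l\in\Z$, and $p\nmid t$, we have:
\begin{enumerate}
\item $\Phi(P;\gamma\tau)=J(\gamma,\tau)^k\,\Phi(P\gamma;\tau)$;
\item $\Phi(P+pL)=\psi(I[P,L])\,\Phi(P)$;
\item $\Phi(t,tNl;p\tau)=f_t(\tau+Nl/p)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
First consider one factor with exponent $1$. Let $(x',y')=P\gamma$ and $z'=(x'\tau+y')/p$. Then $(x\gamma\tau+y)/p=z'/(c\tau+d)$ and $x/p+cz'=x'(c\tau+d)/p$, so (1) follows from \eqref{mod}. Part (2) is a direct substitution in \eqref{ell}. Next,
\[
\Phi(t,0;p\tau)=\sum_{n\in\Z}\omega(pn)\,q^{\frac{(pn+2\mu bt)^2}{4\mu p}}=\theta_\omega(t\alpha),
\]
and (3) follows by applying (1) to $\left(\begin{smallmatrix}1&Nl\\0&1\end{smallmatrix}\right)$, for which $J=1$.

As $\Gamma(N)$ acts transitively on $\F_p^2\setminus\{0\}$, parts (1) and (2) show that a factor which is not identically zero for one $P$ is not identically zero for any $P$. We may therefore take products and quotients.
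\end{proof}

By part (1), a linear relation with constant coefficients among the $\Phi(P)$ remains true when every $P$ is replaced by $P\gamma$. The same applies to relations which involve two families of equal degree. We call this {\it transporting} the relation by $\gamma$.

Suppose now that the family is isotropic. By part (2), $\Phi$ is a function on $\F_p^2\setminus\{0\}$, and we may transport by any element of $\SL_2(\F_p)$. Part (3) with $l=p$ shows that the exponents of $f_t$ lie in $\frac1N\Z$. Part (3) then reads
\begin{equation}\label{expand}
\Phi(t,y;p\tau)=\sum_nc_t(n)\,\psi(ny/t)\,q^n\qquad(t\in\F_p^\times,\ y\in\F_p).
\end{equation}
The remaining values $\Phi(0,y;p\tau)=\phi(y/p;p\tau)$ involve only exponents $n\equiv0\pmod p$.

\begin{Lemma}\label{const}
Let $f_t$ and $f'_t$ be isotropic families of equal degree, and let $\delta=\pm1$. If $c_1(n)=\delta c'_1(n)$ for all $n\not\equiv0\pmod p$, then $D(P):=\Phi(P)-\delta\Phi'(P)$ does not depend on $P$.
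\end{Lemma}

\begin{proof}
By \eqref{expand}, $D(1,y)=D(1,0)$ for all $y$. Transporting, we find that $D$ is constant on each affine line which misses the origin. Two non-proportional vectors lie on such a line, and two proportional vectors can both be compared with a third.
\end{proof}

For $h\in\F_p^\times$, the family $f'_t=f_{ht}$ has $\Phi'(P)=\Phi(hP)$. If $f_h=f_1$, then transporting gives $\Phi(hP)=\Phi(P)$ for all $P$, and so $f_{ht}=f_t$ for all $t$. Thus $H=\{h:f_h=f_1\}$ is a group.

\section{Two reciprocity laws}\label{laws}

\subsection{The law given by a vanishing class}

\begin{Prop}\label{main}
Consider a family with $f_1=q^\kappa F\neq0$.
\begin{enumerate}
\item If $\V(F)\neq\emptyset$, then the family is isotropic.
\item If the family is isotropic, then $\rho\in\V(F)$ if and only if $\nu=\rho+\kappa$ is non-zero in $\F_p$ and \eqref{recip} holds.
\item If $\V(F)\neq\emptyset$, then $\kappa+\V(F)$ is a coset of $H$ in $\F_p^\times$.
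\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let the integer $\rho$ represent a vanishing class. By Lemma~\ref{Phi}(3) and orthogonality,
\[
\sum_{l=0}^{p-1}\e\left(-\frac{(\rho+\kappa)Nl}p\right)\Phi(1,Nl)=0.
\]
For $0\leq g<p$, transport this by a matrix $\gamma\in\Gamma(N)$ congruent to $\mathrm{diag}(1+gp,1-gp)$ modulo $p^2$. If $P=(1,Nl)$, then $P\gamma=P+pL$ with $[P,L]\equiv-2gNl\pmod p$. By Lemma~\ref{Phi}(2), the $l$-th term is therefore multiplied by $\psi(-2IgNl)$. If $p\nmid I$, then summing over $g$ leaves only $p\,\Phi(1,0)=0$. This contradicts $f_1\neq0$.

(2) If $\nu\neq0$ and \eqref{recip} holds, then the case $t=u=1$ shows that $\rho\in\V(F)$. Conversely, let $\rho\in\V(F)$. By \eqref{expand}, we have $\sum_y\psi(-\nu y)\Phi(1,y)=0$. Transporting gives
\[
\sum_{y\in\F_p}\psi(-\nu y)\,\Phi(P+yP')=0\qquad\text{whenever }[P,P']=1.
\]
Fix $P$ and sum over the $p$ choices of $P'$. For each $y\neq0$, the vector $P+yP'$ runs once through the line $\{U:[P,U]=y\}$. Hence
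\[
p\,\Phi(P)+\sum_{U\notin\F_pP}\psi(-\nu[P,U])\,\Phi(U)=0.
\]
Take $P=(t,0)$, replace $\tau$ by $p\tau$, and extract the coefficient of $q^n$ for some $n\not\equiv0\pmod p$. The vectors $U=(0,y)$ do not contribute, so \eqref{expand} gives
\begin{equation}\label{key}
p\,c_t(n)+\sum_{u\in\F_p^\times}c_u(n)\sum_{y\in\F_p^\times}\psi\big(y(n/u-\nu t)\big)=0.
\end{equation}
The inner sum is $p-1$ if $n\equiv\nu tu$, and $-1$ otherwise. Put $S:=\sum_uc_u(n)$.

If $\nu=0$, then \eqref{key} says that $p\,c_t(n)=S$. Summing over $t$ gives $pS=(p-1)S$, so $S=0$ and $c_1(n)=0$. The coefficients with $n\equiv0$ vanish by hypothesis, so $f_1=0$, a contradiction. Thus $\nu\neq0$, and \eqref{key} says that
\[
p\,c_t(n)+p\,c_{n/(\nu t)}(n)=S.
\]
Summing over $t$ gives $2pS=(p-1)S$. Again $S=0$, which proves \eqref{recip}.

(3) Let $\nu\in\kappa+\V(F)$. If $h\in H$ and $n\equiv h\nu$, then \eqref{recip} gives $c_1(n)=-c_h(n)=-c_1(n)$. So $h\nu\in\kappa+\V(F)$. Conversely, suppose that $h\nu\in\kappa+\V(F)$, where $h\neq0$ by (2). For $n\not\equiv0$, put $u=n/(h\nu)$. The laws for $h\nu$ and for $\nu$ give $c_1(n)=-c_u(n)=c_h(n)$. By Lemma~\ref{const}, $\Phi(P)-\Phi(hP)$ is independent of $P$. Its sum over all $P$ is zero, so it vanishes, and $h\in H$.
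\end{proof}

\subsection{The law given by an isometry}
Equip $\Q^m$ with a form $(x,y)=\sum d_ix_iy_i$, where the $d_i$ are positive integers prime to $p$. Let $\alpha,\beta\in\F_p^m$ be non-zero. We say that an isometry $R$ of $\Q^m$ has {\bf type} $(\alpha,\beta)$ if $pR$ and $pR^{-1}$ are integer matrices and
\[
pRx\equiv(x,\alpha)\,\beta\pmod p\qquad\text{for all }x\in\Z^m.
\]
Since $(pR^{-1}y,x)=(y,pRx)$, the inverse then has type $(\beta,\alpha)$.

\begin{Lemma}\label{isom}
Let $R$ have type $(\alpha,\beta)$, let $t,u\in\F_p^\times$, and let $M$ be an integer with $M\equiv2tu\pmod p$. Then $R$ gives a bijection
\[
\{x\in\Z^m:x\equiv t\alpha,\ (x,x)=pM\}\longrightarrow\{y\in\Z^m:y\equiv u\beta,\ (y,y)=pM\}.
\]
\end{Lemma}

\begin{proof}
Choose $w\in\Z^m$ with $(w,\beta)\equiv t$, so that $pR^{-1}w\equiv t\alpha$. A vector in the first set can be written as $x=pR^{-1}w+pz$ with $z\in\Z^m$. Expanding $(x,x)$ modulo $p^2$ gives $M\equiv2t(z,\alpha)$, so $(z,\alpha)\equiv u$. Thus $Rx=pw+pRz$ is integral and congruent to $u\beta$. The same argument applies to $R^{-1}$.
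\end{proof}

\subsection{Quintuple products}
In this subsection we use the standard scalar product. For $\alpha\in\F_p^m$, put
\[
G[\alpha]:=\prod_{i=1}^m\theta_\chi(\alpha_i)=\sum_{x\equiv\alpha\ (\mathrm{mod}\ p)}\chi(x_1\cdots x_m)\,q^{\frac{(x,x)}{24p}}=:\sum_nc[\alpha](n)\,q^n.
\]
The series $G[t\alpha]$ form a family, which is isotropic exactly when $(\alpha,\alpha)=0$. Since $\chi$ is odd, $G[\alpha]$ is odd in each $\alpha_i$. By \eqref{Qtheta}, it is non-zero exactly when every $\alpha_i$ is non-zero.

\begin{Lemma}\label{unique}
If $\alpha,\beta\in\F_p^m$ and $G[\alpha]=\pm G[\beta]\neq0$, then $\beta=W\alpha$ for a signed permutation matrix $W$.
\end{Lemma}

\begin{proof}
A power series with constant term $1$ has a unique expansion $\prod_{n\geq1}(1-q^n)^{g(n)}$. For $Q(q^a;q^p)$ with $0<a<p/2$, and for even $n$ prime to $p$, the exponent $g(n)$ is $1$ if $n\equiv\pm a\pmod p$ and $0$ otherwise. By \eqref{Qtheta}, the series $\pm G[\alpha]$ therefore determines the multiset of the pairs $\pm\alpha_i$.
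\end{proof}

The next lemma pairs each isotropic product of three quintuple products with a second one.

\begin{Lemma}\label{dual}
Let $m=3$, and let $\alpha\neq0$ satisfy $(\alpha,\alpha)=0$.
\begin{enumerate}
\item There is an isometry of type $(\alpha,\beta)$ for some $\beta$.
\item For any such isometry $R$, we have $(\beta,\beta)=0$, and $R$ is a signed permutation matrix modulo $3$. If $\varepsilon(R)=\pm1$ is the product of its signs, then
\begin{equation}\label{duallaw}
c[t\alpha](n)=\varepsilon(R)\,c[u\beta](n)\qquad\text{whenever }12n\equiv tu\not\equiv0\pmod p.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Lift $\alpha$ to $\tilde\alpha\in\Z^3$ with $p^2\mid(\tilde\alpha,\tilde\alpha)$. Let $L_0:=\{x\in\Z^3:(x,\alpha)\equiv0\}$, and form the neighbor $L:=L_0+\Z\tilde\alpha/p$. This is an integral lattice, and $L_0=L\cap\Z^3$ has index $p$ in both $L$ and $\Z^3$. So $L$ is unimodular. Every positive definite unimodular lattice of rank $3$ is isometric to $\Z^3$ (see \cite{K}), so there is an isometry $R$ with $RL=\Z^3$. As $p\Z^3\subseteq L$, the matrix $pR$ is integral, and so is its transpose $pR^{-1}$. The kernel of $pR$ modulo $p$ is $L_0$, which shows that $R$ has type $(\alpha,\beta)$ for some $\beta$.

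(2) From $(pRx,pRx)\equiv0\pmod p$ we get $(\beta,\beta)=0$. Each column of $pR$ consists of three integers whose squares sum to $p^2\equiv1\pmod{12}$. So each column has exactly one odd entry, and exactly one entry prime to $3$. Being invertible modulo $6$, $R$ is thus a permutation matrix modulo $2$ and a signed permutation matrix modulo $3$. If $x$ and $y=Rx$ are both integral, it follows that $\chi(y_1y_2y_3)=\varepsilon(R)\chi(x_1x_2x_3)$. Now apply Lemma~\ref{isom} with $M=24n$.
\end{proof}

For $v\neq0$, let $s_v(x):=x-2(x,v)v/(v,v)$ be the reflection in $v$.

\begin{Lemma}\label{refl}
Let $m=3$, let $\alpha\neq0$ satisfy $(\alpha,\alpha)=0$, and let $R$ have type $(\alpha,\beta)$ with $\beta$ proportional to $\alpha$. Then $R=\pm s_v$, where $v\in\Z^3$ is proportional to $\alpha$ modulo $p$ and $(v,v)\in\{p,2p\}$.
\end{Lemma}

\begin{proof}
Let $R_0=\pm R$ have determinant $1$, so that $R_0$ is a rotation through some angle $\varphi$. Modulo $p$, the matrix $pR_0$ is symmetric and has trace zero. Hence $R_0-R_0^T$ is an integer matrix, and $2\cos\varphi=\operatorname{tr}R_0-1$ is an integer. Now $R_0-R_0^T$ is the cross product with a vector $w$ on the axis, of length $2|\sin\varphi|$, and so $w\in\Z^3$. If $w\neq0$, then
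\[
R_0+R_0^T=2\cos\varphi\cdot\mathrm{Id}+(2-2\cos\varphi)\frac{ww^T}{(w,w)}.
\]
Since $(w,w)\leq4<p$, this would make $R_0$ $p$-integral, contrary to $pR\not\equiv0\pmod p$.

Thus $R$ is symmetric. It is then an involution other than $\pm\mathrm{Id}$, so $R=\pm s_v$ for a primitive $v\in\Z^3$. The integrality of $ps_v$ gives $(v,v)\mid2p$. As $s_v$ is not $p$-integral, we have $p\mid(v,v)$. Finally, $v$ spans the image of $pR$ modulo $p$.
\end{proof}

\section{Proofs of Theorems \ref{general}, \ref{three}, and \ref{tang}}\label{proofs}

By \eqref{jtheta}, Theorem~\ref{general} is a special case of Proposition~\ref{main}. For the other two theorems, we compose the law coming from a vanishing class with the law coming from an isometry. The dependence on $n$ cancels, and what remains is a relation between two infinite products.

\begin{proof}[Proof of Theorem~\ref{three}]
Let $\alpha:=6a\bmod p$. By \eqref{Qtheta}, $G[\alpha]=\pm q^\kappa F$ with $\kappa=\sum(p-6a_i)^2/24p$. If $(\alpha,\alpha)\neq0$, then \eqref{cond} has no solution, and $\V(F)=\emptyset$ by Proposition~\ref{main}(1). So assume that $(\alpha,\alpha)=0$. Then
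\begin{equation}\label{kappa}
\kappa\equiv\frac{3(a_1^2+a_2^2+a_3^2)}{2p}-\frac{a_1+a_2+a_3}2\pmod p.
\end{equation}

We claim that $\nu\in\kappa+\V(F)$ if and only if $\nu\neq0$ and there is an isometry $R$ of type $(\alpha,\alpha/(12\nu))$ with $\varepsilon(R)=-1$. Given such an $R$, take $t=1$ and $u=12\nu$ in \eqref{duallaw}. This gives $c[\alpha](n)=-c[\alpha](n)$ for $n\equiv\nu$, as required.

Conversely, let $\nu\in\kappa+\V(F)$. By Proposition~\ref{main}(2), $\nu\neq0$ and \eqref{recip} holds. By Lemma~\ref{dual}(1), there is an isometry $R$ of some type $(\alpha,\beta)$. For $n\not\equiv0$, put $t=n/\nu$. Then \eqref{recip} and \eqref{duallaw} give
\[
c[\alpha](n)=-c[t\alpha](n)=-\varepsilon(R)\,c[12\nu\beta](n).
\]
By Lemma~\ref{const}, the series $G[t\alpha]+\varepsilon(R)G[12\nu t\beta]$ is the same for every $t\in\F_p^\times$. It is also odd in $t$, so
\begin{equation}\label{equal}
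G[\alpha]=-\varepsilon(R)\,G[12\nu\beta].
\end{equation}
Lemma~\ref{unique} gives $12\nu\beta=W\alpha$ for a signed permutation matrix $W$. Then $W^{-1}R$ has type $(\alpha,\alpha/(12\nu))$. Since \eqref{equal} holds for this isometry too, we get $\varepsilon(W^{-1}R)=-1$. This proves the claim.

By Lemma~\ref{refl}, the isometries in question have the form $\eta s_v$, where $\eta=\pm1$ and $v$ satisfies \eqref{cond}. For any solution of \eqref{cond} we have $\alpha\equiv6\lambda v$, and so
\[
p\eta s_v(x)\equiv-\frac{2\eta}d(x,v)v\equiv-\frac{\eta}{18d\lambda^2}(x,\alpha)\alpha\pmod p.
\]
Thus $\eta s_v$ has type $(\alpha,\alpha/(12\nu))$ with $\nu=-\frac32\eta d\lambda^2$. If $dp\equiv1\pmod3$, then $v$ has one coordinate prime to $3$, and $s_v$ changes one sign modulo $3$. If $dp\equiv2\pmod3$, then $v$ has two such coordinates, and $s_v$ swaps them modulo $3$ with equal signs. So $\varepsilon(\eta s_v)=-\eta(\frac{dp}3)$, which is $-1$ exactly when $\eta=(\frac{dp}3)$. Together with \eqref{kappa}, this proves the criterion \eqref{cond} and the formula \eqref{class}.

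It remains to count the classes. We have $-1\notin H$, so $H$ acts freely on $\F_p^\times/\{\pm1\}$. By Lemma~\ref{unique}, it preserves the multiset of the three pairs $\pm a_i$. Hence $\#H$ is $1$ or $3$, and it is $3$ exactly when, after changing signs, the $a_i$ are the roots in $\F_p$ of a polynomial $X^3-c$. This says that $a_1+a_2+a_3\equiv a_1^2+a_2^2+a_3^2\equiv0\pmod p$. By Proposition~\ref{main}(3), we only have to show that \eqref{cond} is solvable in this case. The lattice
\[
\{v\in\Z^3:v_1+v_2+v_3=0,\ v\bmod p\in\F_pa\}
\]
has index $p$ in the root lattice $A_2$, so its covolume is $p\sqrt3$. Hermite's bound in rank $2$ gives a non-zero $v$ in it with $(v,v)\leq\frac2{\sqrt3}\cdot p\sqrt3=2p$. All square lengths in this lattice are divisible by $2p$. So $(v,v)=2p$, and in particular $v\not\equiv0\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tang}]
We may replace $F$ by $j(-q^r;q^p)^{e_1}j(q^s;q^{2p})^{e_2}$. The first assertion is then Theorem~\ref{general}(1). So assume that $p\mid2e_1r^2+e_2s^2$. Then $-6$ is a square modulo $p$, so $p\equiv1,5,7,11\pmod{24}$.

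Let $\sigma(y):=(-1)^{(y-s+p)/2}$ for $y\not\equiv s\pmod2$, and let $\sigma(y):=0$ otherwise. By \eqref{jtheta},
\[
f_t=\Bigg(\sum_{\substack{x\equiv2rt\ (\mathrm{mod}\ p)\\x\text{ odd}}}q^{\frac{x^2}{8p}}\Bigg)^{e_1}\Bigg(\sum_{y\equiv st\ (\mathrm{mod}\ p)}\sigma(y)\,q^{\frac{y^2}{4p}}\Bigg)^{e_2}.
\]
We first find $H$. For odd $n$ prime to $p$, the exponent of $1-q^n$ in $F$ receives $-e_1$ if $n\equiv\pm r\pmod p$, and it receives $e_2$ if $s$ is odd and $n\equiv\pm s\pmod p$. Since $e_1\neq e_2$, its value at $\pm r$ occurs at no other class. Passing to $f_t$ multiplies $r$ and $s$ by $t$ modulo $p$ and preserves the parity of $s$, so $H\subseteq\{\pm1\}$. Also $f_{-1}=(-1)^{s+1}f_1$. Thus $\#H=1$ for even $s$ and $\#H=2$ for odd $s$. By Theorem~\ref{general}(3), it remains to decide whether $\V(F)$ is empty.

In the cubed factor, the three summation variables $x_1,x_2,x_3$ are congruent modulo $2p$. Write $X=x_1+x_2+x_3$, $x_1-x_2=2pl$, and $x_1-x_3=2pl'$. Then
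\[
3(x_1^2+x_2^2+x_3^2)=X^2+8p^2(l^2-ll'+l'^2),
\]
and for given $X$ the only condition on $(l,l')$ is $l+l'\equiv pX\pmod3$. The series
\[
E_X(q):=\sum_{l+l'\equiv X\ (\mathrm{mod}\ 3)}q^{(l^2-ll'+l'^2)/3}
\]
depends only on whether $3\mid X$. Also $\sigma(y_1)\sigma(y_2)\sigma(y_3)=(-1)^{s+1}\sigma(y_1+y_2+y_3)$ on the support of $\sigma$. Up to a sign independent of $t$, we obtain
\begin{equation}\label{binary}
f_t=\sum_{\substack{(X,Y)\equiv t\alpha\ (\mathrm{mod}\ p)\\X\text{ odd}}}\sigma(Y)\,E\,q^{\frac{d_1X^2+d_2Y^2}{24p}},
\end{equation}
with the following data:
\[
\begin{array}{cccc}
\hline
(e_1,e_2)&(d_1,d_2)&\alpha&E\\
\hline
(3,1)&(1,6)&(6r,s)&E_X(q^p)\\
(1,3)&(3,2)&(2r,3s)&E_Y(q^{2p})\\
\hline
\end{array}
\]
In both cases $\alpha$ is isotropic for $d_1X^2+d_2Y^2$, and the exponents of $E$ are $0$ modulo $p$.

By the classical theory of forms of discriminant $-24$, we have $p=x^2+6y^2$ if $p\equiv1,7\pmod{24}$, and $p=2x^2+3y^2$ if $p\equiv5,11\pmod{24}$. Let $A=\pm(x^2-6y^2)$ or $A=\pm(2x^2-3y^2)$ respectively, with either sign, and let $B=\pm2xy$. Then $A^2+6B^2=p^2$ and $p\nmid AB$. Reducing modulo $8$ shows that
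\begin{equation}\label{Bmod4}
B\equiv2\pmod4\quad\Longleftrightarrow\quad p\equiv5,7\pmod{24}.
\end{equation}
The two isotropic lines modulo $p$ are spanned by $(A,\pm d_1B)$. Choose the sign of $B$ so that $\alpha$ is proportional to $(A,d_1B)$, and put
\[
R:=\frac1p\begin{pmatrix}A&d_2B\\d_1B&-A\end{pmatrix}.
\]
This is an isometry with $R^2=\mathrm{Id}$, so it is self-adjoint. The image of $pR$ modulo $p$ is spanned by $\alpha$. Hence $R$ has type $(\alpha,\alpha/(12\nu_0))$ for some $\nu_0$, and the upper left entry shows that $\nu_0=e_1r^2/A$.

Let $(X',Y')=R(X,Y)$ be the image of a vector in \eqref{binary}. Since $A$ is prime to $6$ and $B$ is even, $X'$ is odd and
\[
Y'\equiv B-pAY\pmod4.
\]
The factor $E$ is unchanged, because $3\mid d_2$ in the first case and $3\mid d_1$ in the second. As $\sigma(Y+2)=-\sigma(Y)$, we get $\sigma(Y')=\varepsilon\sigma(Y)$, where
\[
\varepsilon=\begin{cases}(-1)^{(B-pA-1)/2}&\text{if $s$ is even},\\(-1)^{B/2}&\text{if $s$ is odd}.\end{cases}
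\]
Lemma~\ref{isom} now gives
\begin{equation}\label{tanglaw}
c_t(n)=\varepsilon\,c_u(n)\qquad\text{whenever }n\equiv\nu_0tu\pmod p.
\end{equation}
If $s$ is even, then we can make $\varepsilon=-1$ by choosing the sign of $A$ so that $pA\equiv B+1\pmod4$. If $s$ is odd and $p\equiv5,7\pmod{24}$, then $\varepsilon=-1$ for both signs, by \eqref{Bmod4}. For these $A$, taking $t=u=1$ yields the vanishing class
\begin{equation}\label{tangclass}
\rho\equiv\nu_0-\kappa\equiv\frac{e_1r^2}A+\frac{e_1r+e_2s}2-\frac{2e_1r^2+e_2s^2}{4p}\pmod p.
\end{equation}

Finally, let $s$ be odd and $p\equiv1,11\pmod{24}$, so that $\varepsilon=1$. Suppose that $\nu\in\kappa+\V(F)$, and put $h=\nu/\nu_0$. For $n\not\equiv0$, the laws \eqref{recip} and \eqref{tanglaw} give $c_1(n)=-c_{n/\nu}(n)=-c_h(n)$. By Lemma~\ref{const}, $\Phi(0,y)+\Phi(0,hy)$ is independent of $y\in\F_p^\times$. In the notation of Section~\ref{prelim}, the leading term of $\phi_1$ is $q^{1/8}(\e(b_1z)+\e(-b_1z))$ with $p\nmid b_1$. The leading term of $\phi_2$ is $\sigma(0)=\pm1$. So
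\[
\big(\psi(b_1y)+\psi(-b_1y)\big)^{e_1}+\big(\psi(hb_1y)+\psi(-hb_1y)\big)^{e_1}
\]
is constant on $\F_p^\times$. A function on $\F_p$ with this property has the same Fourier coefficient at each of the $p-1\geq10$ non-trivial characters. But the displayed function is a sum of characters with positive coefficients, and it involves at least one and at most eight non-trivial characters. This contradiction shows that $\V(F)=\emptyset$.
\end{proof}

\section{Examples and discussion}\label{examples}

\subsection{$p=13$ and $p=19$}
Let $p=13$ and $a=(1,3,4)$, which has square length $2p$. Since $1+3-4=0$, there are exactly three vanishing classes. The signed permutations of $a$ solve \eqref{cond} with $\lambda^2\in\{1,3,9\}$, and \eqref{class} becomes $\rho\equiv1+3\lambda^2$. So $\V(F)=\{2,4,10\}$.

For $p=19$ and $a=(2,3,5)$, we find in the same way that $\rho\equiv2+3\lambda^2$ with $\lambda^2\in\{1,7,11\}$, so $\V(F)=\{4,5,16\}$. Thus both observations in \eqref{exp} are true, and both inclusions are equalities. For $p=13$ and $a=(2,5,6)\equiv2(1,-4,3)$, we recover the classes $3,9,11$ of Daniels and McLaughlin.

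Every prime $p\equiv1\pmod3$ has such examples. It suffices to write $p=x^2+xy+y^2$ and to take $a=(x,y,x+y)$.

\subsection{$p=11$ and $p=71$}\label{ex71}
The two triples in \eqref{exp} satisfy both $a_1+a_2=a_3$ and $p\mid a_1^2+a_2^2+a_3^2$. The linear relation is not necessary for vanishing, even modulo $p$ and up to signs. For $p=11$ and $a=v=(1,1,3)$, Theorem~\ref{three} gives
\[
\V\big(Q(q;q^{11})^2Q(q^3;q^{11})\big)=\{8\}.
\]

The quadratic congruence is necessary but not sufficient. Let $p=71$ and $a=(1,4,14)$, which has square length $3p$. The number $71$ is not a sum of three squares, and $142=5^2+6^2+9^2$ is the only representation of $142$ up to order and signs. A multiple of $a$ with first coordinate $\pm5$, $\pm6$, or $\pm9$ has second coordinate $\pm20$, $\pm24$, or $\pm36$ modulo $71$. So \eqref{cond} has no solution, and
\[
\V\big(Q(q;q^{71})Q(q^4;q^{71})Q(q^{14};q^{71})\big)=\emptyset.
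\]

\subsection{Two quintuple products}
Our results also show that Theorem~\ref{two} is complete. Let $F=Q(q^{a_1};q^p)Q(q^{a_2};q^p)$ with $p\nmid a_1a_2$, and suppose that $\V(F)\neq\emptyset$. Proposition~\ref{main}(1) gives $p\mid a_1^2+a_2^2$. Hence $p=m^2+n^2$ and $(a_1,a_2)\equiv b(m,n)\pmod p$ for suitable $b$, $m$, and $n$. By Lemma~\ref{unique}, an element $h\in H$ acts on $(a_1,a_2)$ as a signed permutation, and the product of the two signs must be $1$. This forces $h^2=1$. So $H=\{\pm1\}$, and there are exactly two vanishing classes.

\subsection{Products of Hirschhorn's type}
For \eqref{Hir} we have $p=5$, $(e_1,e_2)=(1,3)$, $r=s=1$, and $A=\pm1$. Formula \eqref{tangclass} gives Hirschhorn's classes $2$ and $4$. For even $s$ we must take $A=-1$. The pairs $(r,s)=(1,4)$ and $(2,2)$ then give the classes $3$ and $4$ respectively, in agreement with \cite[(3.3)]{T}. In contrast,
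\[
(-q^3,-q^8;q^{11})_\infty^3(q,q^{21};q^{22})_\infty
\]
has no vanishing class, although $11$ divides $6\cdot3^2+1^2$. The reflection $R$ exists in this case too, but it preserves signs.

\end{document}
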